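\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Strong convergence does not imply cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{abstract}
Bordenave and Lacoin proved that if a sequence of finite actions of a
non-amenable group with the rapid decay property converges strongly,
then the associated random walks exhibit cutoff at the entropic time.
We show that this is false for general groups. For the product of a free
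group and the lamplighter group over $\IZ^d$, strong convergence forces
cutoff when $d\le2$, while for $d\geq3$ there are strongly convergent
actions on which the simple random walk has no cutoff from any starting point.
\end{abstract}
\maketitle

\section{Introduction}
We consider a finitely generated group $\Gamma$, a finitely supported
probability measure $\mu$ on it, and actions of $\Gamma$ on finite sets $X$.
We write $\pi_X$ for the permutation representation on the space
$\ell_2^0X$ of functions with sum zero, and $\lambda$ for the regular
representation. For a measure $\omega$ on $\Gamma$ and $x\in X$, put
$\omega x:=\sum_g\omega(g)\delta_{gx}$. The random walk started at $x$
has distribution $\mu^tx$ at time $t$, where $\mu^t$ is the convolution
power. Its \emph{mixing time} at level $\alpha\in(0,1)$ is
\begin{equation}
T_x(\alpha):=\min\{t:\|\mu^tx-u_X\|_{\tv}<\alpha\},
\end{equation}
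where $u_X$ is the uniform distribution and
$\|\cdot\|_{\tv}=\frac12\|\cdot\|_1$. The distance on the right is
non-increasing in $t$. A sequence of actions on sets $X_n$ exhibits
\emph{cutoff} from $x_n\in X_n$ if $T_{x_n}(\alpha)/T_{x_n}(\alpha')\to1$
for all $\alpha,\alpha'\in(0,1)$.

Let $h(\mu):=\lim_t\frac1tH(\mu^t)$ be the asymptotic entropy, and
suppose it is positive. By \cite[Theorem 2.1]{kv}, all but $o(1)$ of the
mass of $\mu^t$ is carried by $e^{h(\mu)t+o(t)}$ elements. Hence
\begin{equation}\label{eq:lower}
T_x(\alpha)\geq(1-o(1))\frac{\log|X|}{h(\mu)}
\end{equation}
as $|X|\to\infty$. The quantity $\log|X|/h(\mu)$ is called the
\emph{entropic time}. Lubetzky and Peres (\cite{lp}) proved that
Ramanujan graphs, viewed as quotients of the regular tree, have cutoff at
the entropic time. For quotients of a general group, the natural
optimal spectral hypothesis is \emph{strong convergence}:
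\begin{equation}
\lim_n\|\pi_{X_n}(f)\|=\|\lambda(f)\|\quad\text{for every }f\in\IC\Gamma.
\end{equation}
Random actions of free groups have this property, by Bordenave and
Collins (\cite{bc}). Bordenave and Lacoin (\cite{bl}) proved that strong
convergence implies cutoff at the entropic time for irreducible walks,
provided that $\Gamma$ is non-amenable and has the rapid decay property.
Their theorem leaves the question whether the assumption of rapid decay
can be removed. We show that it cannot, even if one asks only for cutoff
at some time.

Let $F$ be the free group on $a_1,a_2$ and $\kappa$ the uniform measure
on $\{a_1^{\pm1},a_2^{\pm1}\}$. Its asymptotic entropy is
$h_F:=\frac12\log3$. Let $\Lambda_d:=(\IZ/2)\wr\IZ^d$ be the lamplighter
group, and let $\ell\in\Lambda_d$ switch the lamp at the origin. We equip
$\Gamma_d:=F\times\Lambda_d$ with the uniform measure on the symmetric
generating set $\{a_1^{\pm1},a_2^{\pm1}\}\times S_d$, where
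\begin{equation}
S_d:=\{\ell^iv\ell^j : i,j\in\{0,1\},\ v\in\{\pm1,\pm2\}^d\}.
\end{equation}
None of the groups $\Gamma_d$ has rapid decay, because each contains an
amenable subgroup of exponential growth (\cite{jolissaint}).

\begin{thm}\label{main}
If $d\geq3$, there are a strongly convergent sequence of transitive
actions of $\Gamma_d$ on finite sets $X_n$ and $\alpha\in(0,\frac23)$ such that
\begin{equation}
\liminf_n\frac{\min_{x\in X_n}T_x(\alpha)}{\max_{x\in X_n}T_x(2/3)}>1.
\end{equation}
Thus there is no cutoff, from any starting points and along any
subsequence. If $d\le2$, every strongly convergent sequence of finite
actions of $\Gamma_d$ has cutoff at the entropic time from all starting points.
\end{thm}

The second assertion is a case of the following characterization.

\begin{thm}\label{liouville}
Let $\Lambda$ be a finitely generated residually finite amenable group,
$\nu$ a finitely supported probability measure on $\Lambda$, and
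$\mu:=\kappa\otimes\nu$. Every strongly convergent sequence of finite
actions of $F\times\Lambda$ has cutoff at the entropic time if and only
if $h(\nu)=0$.
\end{thm}

Expanders without cutoff were constructed by Lubetzky and Sly
(\cite{ls}). The Schreier graphs in Theorem~\ref{main} are expanders
which moreover converge to a single Cayley graph, both locally and in the
norms of all convolution operators. The obstruction to cutoff is that the
information content of the walk is not concentrated, in accordance with
Salez's criterion for expanders (\cite{salez}). We obtain this from the
range of a random walk on a long thin torus. The role of the range in
lamplighter walks is classical, see \cite{kv,pr}.

\section{Information}
For a probability measure $\eta$ on a finite set, the \emph{information
content} is the random variable $I(\eta):=-\log\eta(Y)$, where $Y$ has
distribution $\eta$. Its mean is the Shannon entropy $H(\eta)$. We will
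use repeatedly that
\begin{equation}\label{eq:count}
|\{y:-\log\eta(y)<r\}|\le e^r.
\end{equation}

In this section, $F$ acts on finite sets $X_n$ with
$L_n:=\log|X_n|\to\infty$ and
\begin{equation}\label{eq:ram}
\limsup_n\|\pi_{X_n}(\kappa)\|\le\|\lambda(\kappa)\|=\frac{\sqrt3}{2}.
\end{equation}
The time $t=t_n$ satisfies $t\to\infty$ and $t=O(L_n)$. The first lemma
is the estimate of Lubetzky and Peres (\cite{lp}) in the form we need.

\begin{lem}\label{tree}
The restriction $\kappa_t$ of $\kappa^t$ to the words whose length is
within $t^{2/3}$ of $t/2$ has mass $1-o(1)$ and satisfies
\begin{equation}
|\supp\kappa_t|\le e^{h_Ft+o(t)}\quad\text{and}\quad
\|\pi_{X_n}(\kappa_t)\|\le e^{-h_Ft/2+o(t)}.
\end{equation}
\end{lem}
\begin{proof}
The length of the walk on $F$ is $t/2+O(\sqrt t)$ in probability. This
gives the mass, and the bound on the support is clear. Let
$A_k\in\IC F$ be the sum of the $4\cdot3^{k-1}$ words of length $k$. The
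relations $A_1^2=A_2+4$ and $A_1A_k=A_{k+1}+3A_{k-1}$, $k\geq2$, give
\begin{equation}
A_k=3^{k/2}\bigl(U_k(z)-\tfrac13U_{k-2}(z)\bigr),\quad z:=\frac{A_1}{2\sqrt3},
\end{equation}
for $k\geq2$, where $U_k$ is the Chebyshev polynomial of the second kind.
By (\ref{eq:ram}), one has $\|\pi_{X_n}(z)\|\le\cosh\ve_n$ for some
$0\le\ve_n\to0$. Since $|U_k|\le(k+1)e^{\ve k}$ on
$[-\cosh\ve,\cosh\ve]$, the uniform measure on the words of length $k$
acts on $\ell_2^0X_n$ with norm at most $(k+1)e^{\ve_nk}3^{-k/2}$. The
measure $\kappa_t$ is a subconvex combination of such measures with
$k=t/2+o(t)$.
\end{proof}

We now add a commuting free action. The next proposition shows that the
distance from equilibrium is then governed by the distribution function
of an information content.

\begin{prop}\label{profile}
Let a finite group $K_n$ act freely on $X_n$, commuting with $F$, and let
$\eta_n$ be a probability measure on $K_n$. For every $\delta>0$, the
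distance $D:=\|(\kappa^t\otimes\eta_n)x-u_{X_n}\|_{\tv}$ satisfies
\begin{align}
D&\geq\IP\bigl(I(\eta_n)+h_Ft<(1-\delta)L_n\bigr)-o(1),\label{eq:Dlower}\\
D&\le\IP\bigl(I(\eta_n)+h_Ft<(1+\delta)L_n\bigr)+o(1),\label{eq:Dupper}
\end{align}
uniformly in $x\in X_n$.
\end{prop}
\begin{proof}
Put $B:=\{k\in K_n:-\log\eta_n(k)<(1-\delta)L_n-h_Ft\}$. By
(\ref{eq:count}) and Lemma~\ref{tree}, the set $(\supp\kappa_t)Bx$ has at
most $|X_n|^{1-\delta+o(1)}$ points. Its measure under
$(\kappa^t\otimes\eta_n)x$ is at least $\eta_n(B)-o(1)$. This proves
(\ref{eq:Dlower}).

Next put $r:=(1+\delta)L_n-h_Ft$, and let $\eta'$ be the restriction of
$\eta_n$ to $\{k:\eta_n(k)\le e^{-r}\}$. As the action of $K_n$ is free,
$\|\eta'x\|_2^2\le e^{-r}$. The measure
$\omega:=(\kappa_t\otimes\eta')x$ is dominated by
$(\kappa^t\otimes\eta_n)x$ and has mass
$\beta=\IP(I(\eta_n)\geq r)-o(1)$. The vector $\omega-\beta u_{X_n}$ is
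obtained by applying $\pi_{X_n}(\kappa_t)$ to the orthogonal projection
of $\eta'x$ onto $\ell_2^0X_n$. Hence
\begin{equation}
\|\omega-\beta u_{X_n}\|_1
\le e^{L_n/2}\,\|\pi_{X_n}(\kappa_t)\|\,e^{-r/2}
\le e^{-\delta L_n/2+o(L_n)}.
\end{equation}
It follows that $D\le1-\beta+o(1)$, which is (\ref{eq:Dupper}).
\end{proof}

\section{Strong convergence}
Let $K$ be a finite group, acting by left multiplication on
$X:=K\times\{1,\ldots,m\}$. We let $F$ act on $X$ at random by
\begin{equation}
a_i(k,j):=(k\,c_i(j),\sigma_i(j)),
\end{equation}
where the permutations $\sigma_1,\sigma_2$ of $\{1,\ldots,m\}$ and the
labels $c_i(j)\in K$ are all uniform and independent. This action
commutes with that of $K$. For the information on $K$ to be visible in
Proposition~\ref{profile}, we need strong convergence when $m$ is only a
power of $|K|$.

\begin{prop}\label{random}
For $f\in\IC F$ and $\ve>0$, there is a constant $C$, independent of $K$
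and $m$, such that
\begin{equation}
\IP\bigl(\|\pi_X(f)\|>\|\lambda(f)\|+\ve\bigr)\le C\frac{|K|}{m}.
\end{equation}
\end{prop}

For trivial $K$ this is a theorem of Chen, Garza-Vargas, Tropp and van
Handel (\cite{cgtv}). We follow their polynomial method, and give the
details in order to check uniformity in $K$. The trace formula below goes
back to Nica (\cite{nica}) and Linial and Puder (\cite{lpu}). See
\cite{shomroni} for word measures on wreath products.

For $f\in\IC F$, put $\tau_m(f):=\frac1{|X|}\IE\Tr\pi_X(f)$ and
$\tau(f):=f(1)$. For $q\geq1$, put $g_q(y):=\prod_{0<j<q}(1-jy)^2$.

\begin{lem}\label{words}
For $w\in F$ there is a rational function $\Psi_w$ such that, for every
$q\geq\max\{|w|,1\}$, the product $g_q\Psi_w$ is a polynomial of degree
at most $2q$ and $\tau_m(w)=\Psi_w(1/m)$ for $m\geq q$. Moreover
$\Psi_w(0)=\tau(w)$ and $|\Psi_w'(0)|\le|w|+1$. If $w\neq1$ is not a
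proper power, then $\Psi_w'(0)=0$.
\end{lem}
\begin{proof}
For any fixed $x\in X$, one has $\tau_m(w)=\IP(wx=x)-\frac{1}{|K|m}$.
Thus $\Psi_1(y)=1-y/|K|$. Let $w\neq1$. We may assume that $w$ is
cyclically reduced.

If $wx=x$, the trajectory of $x$ under the letters of $w$ projects to a
closed path in $\{1,\ldots,m\}$. We sort these paths by the isomorphism
type $\Delta$ of the based graph they trace out, with its directed edges
marked $a_1$ or $a_2$. Let $\Delta$ have $v$ vertices and $e_i$ edges
marked $a_i$, and put $e:=e_1+e_2\le q$. Let $\theta(\Delta)\in[0,1]$ be
the probability that independent uniform $K$-labels on the edges multiply
to $1$ along the path. It does not depend on $m$. Counting the based
embeddings of the vertices of $\Delta$ gives, with $y=1/m$,
\begin{equation}
\IP(wx=x)=\sum_\Delta\theta(\Delta)\,y^{e-v+1}
\frac{\prod_{0<j<v}(1-jy)}{\prod_{0<j<e_1}(1-jy)\prod_{0<j<e_2}(1-jy)}.
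\end{equation}
Define $\Psi_w(y)$ as this sum minus $y/|K|$. Each term multiplied by
$g_q$ is a polynomial of degree at most $2q$.

Since $w$ is cyclically reduced, all vertices of $\Delta$ have degree at
least $2$. So $e-v+1\geq1$ and $\Psi_w(0)=0$. Equality holds only if
$\Delta$ is a cycle, around which the path winds some number $k$ of times.
In that case $w$ is a $k$-th power and $k$ determines $\Delta$. For $k=1$
one has $\theta(\Delta)=1/|K|$, which cancels the contribution of
$-y/|K|$ to $\Psi_w'(0)$. The remaining cycles have $2\le k\le|w|$, and
each contributes a number in $[0,1]$.
\end{proof}

From now on, let $f\in\IC F$ be self-adjoint with $\|f\|_1\le1$,
supported in the ball $B_r$ of radius $r\geq1$. Put
$\rho:=\|\lambda(f)\|$. For a real polynomial $p$, let $\|p\|$ be its
supremum norm on $[-1,1]$, and put
\begin{equation}
\phi(p):=\sum_{w\in F}p(f)(w)\,\Psi_w'(0).
\end{equation}

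\begin{lem}\label{taylor}
There is $C$, depending only on $r$, such that for all $m,k\geq1$ and all
$p$ of degree at most $k$, one has $|\phi(p)|\le Ck^4\|p\|$ and
\begin{equation}\label{eq:taylor}
\Bigl|\tau_m(p(f))-\tau(p(f))-\frac{\phi(p)}m\Bigr|\le\frac{Ck^8}{m^2}\|p\|.
\end{equation}
\end{lem}
\begin{proof}
Assume $\|p\|=1$. Put $q:=rk$, $M:=8q^2$ and $J:=[0,1/M]$. Let
$\Psi:=\sum_wp(f)(w)\Psi_w$ and $P:=g_q\Psi$. For $m\geq M$, the number
$\Psi(1/m)=\tau_m(p(f))$ lies in $[-1,1]$, and hence so does $P(1/m)$.
Markov's inequality for polynomials of degree at most $2q$ gives
$\|P'\|_J\le8q^2M\|P\|_J$. Every point of $J$ is within $1/(2M^2)$ of
some $1/m$ with $m\geq M$. Thus $\|P\|_J\le1+\frac12\|P\|_J$, that is,
$\|P\|_J\le2$. Markov's inequality now gives $\|P'\|_J=O(q^4)$ and
$\|P''\|_J=O(q^8)$.

On $J$ one has $\frac78\le g_q\le1$, $|g_q'|\le q^2$ and
$|g_q''|\le q^4$. Therefore $\|\Psi'\|_J=O(q^4)$ and
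$\|\Psi''\|_J=O(q^8)$, with absolute constants. This bounds
$\phi(p)=\Psi'(0)$, and proves (\ref{eq:taylor}) for $m\geq M$ by
Taylor's theorem. For $m<M$, the left side of (\ref{eq:taylor}) is at most
$2+O(q^4)/m=O(q^8/m^2)$.
\end{proof}

\begin{lem}\label{powers}
One has $\limsup_j|\phi(x^j)|^{1/j}\le\rho$.
\end{lem}
\begin{proof}
Fix $R>\rho$. Constants in this proof may depend on $f$ and $R$. Put
\begin{equation}
G(g):=\sum_{j\geq0}R^{-j}|f^j(g)|\quad\text{and}\quad
G_s(g):=\max_{v,v'\in B_s}G(vgv').
\end{equation}
Since $\|f^j\|_2\le\rho^j$, all these functions belong to $\ell_2F$.
We claim that if $z$ lies on the geodesic $[x,y]$ of the Cayley tree, then
\begin{equation}\label{eq:cut}
G(x^{-1}y)\le C\,G_r(x^{-1}z)\,G_r(z^{-1}y).
\end{equation}
If $x=y$, this follows from $G(1)\geq1$. Otherwise remove an edge of
$[x,y]$ incident to $z$, and let $E$ be multiplication by the indicator
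of the component containing $x$. For the matrix $A(g,g'):=f(g^{-1}g')$,
\begin{equation}
f^j(x^{-1}y)=[E,A^j](x,y)=\sum_{0\le i<j}\bigl(A^i[E,A]A^{j-1-i}\bigr)(x,y).
\end{equation}
The entries of the commutator $[E,A]$ have modulus at most $1$ and vanish
outside $zB_r\times zB_r$. Multiplying by $R^{-j}$ and summing over $j$
proves (\ref{eq:cut}).

If $gg'$ is a product without cancellation, every geodesic from $B_s$ to
$gg'B_s$ passes within distance $s$ of $g$. So (\ref{eq:cut}) gives
$G_s(gg')\le CG_{s+r}(g)G_{s+r}(g')$. For $k\geq2$, a non-trivial $k$-th
power can be written without cancellation as
$w=c\cdot v\cdot v\cdot v^{k-2}\cdot c^{-1}$. Hence
\begin{equation}
G(w)\le C\,G_{4r}(c)\,G_{4r}(v)^2\,\|G_{4r}\|_\infty\,G_{4r}(c^{-1}).
\end{equation}
The sum of the right side over all $c,v\in F$ is at most
$C\|G_{4r}\|_2^5$, independently of $k$. Thus the sum of $|f^j(w)|$ over
the non-trivial $k$-th powers is $O(R^j)$, uniformly in $k$, and it is
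zero for $k>rj$. By Lemma~\ref{words}, we obtain
$|\phi(x^j)|=O((rj+1)^2R^j)$. Now let $R\searrow\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{random}]
Replacing $f$ by a multiple of $f^*f$, we may assume that $f$ is as above.
A smooth function $\chi$ has a Chebyshev expansion $\chi=\sum_kc_kp_k$ on
$[-1,1]$, where $p_k(\cos\theta)=\cos k\theta$ and
$|c_k|=O_s((k+1)^{-s}\|\chi\|_{C^s[-1,1]})$ for every $s$. By
Lemma~\ref{taylor}, the formula $\phi(\chi):=\sum_kc_k\phi(p_k)$ extends
$\phi$ to a compactly supported distribution. By Lemma~\ref{powers}, its
Fourier transform $\sum_j\phi(x^j)(-i\xi)^j/j!$ has exponential type at
most $\rho$. The Paley--Wiener--Schwartz theorem shows that $\phi$ is
supported in $[-\rho,\rho]$.

Choose a smooth $\chi\geq0$ which vanishes near $[-\rho,\rho]$ and equals
$1$ outside $[-\rho-\ve,\rho+\ve]$. Then $\chi(\lambda(f))=0$ and
$\phi(\chi)=0$. Summing (\ref{eq:taylor}) over the Chebyshev expansion,
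we get
\begin{equation}
\IP\bigl(\|\pi_X(f)\|>\rho+\ve\bigr)\le\IE\Tr\chi(\pi_X(f))
\le\frac{C|X|}{m^2}\sum_k(k+1)^8|c_k|.
\end{equation}
Since $|X|=|K|m$ and $\chi$ does not depend on $K$ or $m$, this is the
required bound.
\end{proof}

\begin{cor}\label{product}
Let $\Lambda$ be an amenable group, and let $K_n$ be finite quotients of
$\Lambda$ such that each non-trivial element has non-trivial image for
all large $n$. If $m_n/|K_n|\to\infty$, then $F$ has actions on
$X_n:=K_n\times\{1,\ldots,m_n\}$, commuting with $K_n$, such that the
resulting actions of $F\times\Lambda$ converge strongly. They are
transitive for large $n$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{random} and a diagonal argument to the elements of
$\IC F$ with Gaussian rational coefficients. This yields actions such that
$\limsup_n\|\pi_{X_n}(f)\|\le\|\lambda(f)\|$ for every $f\in\IC F$. In
particular $\|\pi_{X_n}(\kappa)\|<1$ for large $n$, which gives
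transitivity.

We thus have $*$-homomorphisms from $\mathrm C^*_{\mathrm r}(F)$ and from
$\mathrm C^*(\Lambda)$ into
$\prod_n\IB(\ell_2^0X_n)/\bigoplus_n\IB(\ell_2^0X_n)$, with commuting
ranges. As $\Lambda$ is amenable,
$\mathrm C^*(\Lambda)=\mathrm C^*_{\mathrm r}(\Lambda)$ is nuclear (see
\cite{bo}). So the two maps extend to the minimal tensor product, which
is $\mathrm C^*_{\mathrm r}(F\times\Lambda)$. This proves
$\limsup_n\|\pi_{X_n}(f)\|\le\|\lambda(f)\|$ for all
$f\in\IC[F\times\Lambda]$.

For the reverse inequality, we show that every $(w,g)\neq(1,1)$ fixes
only $o(|X_n|)$ points. If $w=1$, this holds because $K_n$ acts freely.
Let $w\neq1$. Since $\ell_2^0(X_n/K_n)$ embeds equivariantly in
$\ell_2^0X_n$, every limit of the normalized characters of the
representations $\pi_{X_n/K_n}$ of $F$ extends to a tracial state on
$\mathrm C^*_{\mathrm r}(F)$. By Powers's theorem (\cite{powers}), the
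only such state is $\tau$. Hence $w$ fixes $o(m_n)$ points of $X_n/K_n$,
and the claim follows. Consequently, for $f\in\IC[F\times\Lambda]$ and
every $k$,
\begin{equation}
\liminf_n\|\pi_{X_n}(f)\|^{2k}
\geq\lim_n\frac{\Tr\pi_{X_n}((f^*f)^k)}{|X_n|}=(f^*f)^k(1).
\end{equation}
The $2k$-th root of the right side tends to $\|\lambda(f)\|$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{liouville}}
\begin{proof}[Proof of Theorem~\ref{liouville}]
Note that $h(\mu)=h_F+h(\nu)$. Any strongly convergent sequence satisfies
(\ref{eq:ram}) and $|X_n|\to\infty$. The measure $\mu^tx$ is a convex
combination of measures $\kappa^tx'$. So (\ref{eq:Dupper}), with trivial
$K_n$, gives
\begin{equation}\label{eq:upper}
T_x(\alpha)\le(1+o(1))\frac{L_n}{h_F}
\end{equation}
uniformly in $x$. If $h(\nu)=0$, this matches (\ref{eq:lower}).

Suppose $h(\nu)>0$. Apply Corollary~\ref{product} with $m_n$ so large
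that $\log|K_n|=o(L_n)$. The information content of any probability
measure on $K_n$ has mean at most $\log|K_n|$, and so is $o(L_n)$ in
probability. By (\ref{eq:Dlower}) and (\ref{eq:upper}), the walks have
cutoff at $L_n/h_F$. This is not asymptotic to the entropic time
$L_n/(h_F+h(\nu))$.
\end{proof}

To destroy cutoff altogether, we choose the quotients more carefully.
Let $d\geq3$ and $b:=n^{d-1}$, and put
\begin{equation}
Q_n:=(\IZ/n)^{d-1}\times\IZ/b\quad\text{and}\quad K_n:=(\IZ/2)\wr Q_n.
\end{equation}
Then $|Q_n|=b^2$ and $|K_n|=b^22^{b^2}$. The point of this shape is that
the time needed to travel along the long side of $Q_n$ is comparable to
the volume of $Q_n$. Summing lamps over the fibers of $\IZ^d\to Q_n$
defines a quotient map $\Lambda_d\to K_n$, and each non-trivial element
survives for large $n$. Let $\nu$ be the uniform measure on $S_d$, and
let $I_t$ be the information content of the image of $\nu^t$ in $K_n$.

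\begin{lem}\label{lamp}
There is $c_0>0$, and for every $\ve>0$ there is $\gamma>0$, such that
\begin{equation}
\IP(I_t\geq c_0b^2)\geq\tfrac12\quad\text{and}\quad\IP(I_t<\ve b^2)\geq\gamma
\end{equation}
for all large $n$ and all integers $t\in[b^2,4b^2]$.
\end{lem}
\begin{proof}
Let $Y_t$ be the walk on $K_n$, let $Z_t$ be its image in $Q_n$, and put
$R_t:=\{Z_0,\ldots,Z_t\}$. Given $Z_0,\ldots,Z_t$, the lamp configuration
of $Y_t$ is uniform among the $2^{|R_t|}$ configurations supported in $R_t$.

The coordinates of $Z_t$ are independent walks with steps uniform in
$\{\pm1,\pm2\}$. The characteristic function
$\frac12(\cos\theta+\cos2\theta)$ of a step has modulus at most
$e^{-c\theta^2}$ on $[-\pi,\pi]$, for some $c>0$. By Fourier inversion,
the return probability on $\IZ/l$ at time $s\geq1$ is
$O(s^{-1/2}+l^{-1})$. Since $d-1\geq2$, it follows that
\begin{equation}
\sum_{s=1}^{4b^2}\IP(Z_s=0)
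\le C\sum_{s=1}^{4b^2}(s^{-1}+b^{-1})(s^{-1/2}+b^{-1})=O(1).
\end{equation}
So the number $W$ of pairs $(i,j)\in\{0,\ldots,t\}^2$ with $Z_i=Z_j$ has
mean $O(b^2)$. The Cauchy--Schwarz inequality gives
$|R_t|\geq(t+1)^2/W$. Hence there is $c_1>0$ such that
$|R_t|\geq c_1b^2$ with probability at least $\frac34$. Put
$c_0:=c_1/2$. By (\ref{eq:count}),
\begin{equation}
\IP\bigl(I_t<c_0b^2\text{ and }|R_t|\geq c_1b^2\bigr)
\le e^{c_0b^2}2^{-c_1b^2}\to0.
\end{equation}
This proves the first inequality.

Brownian motion stays in any given neighborhood of $0$ for any given time
with positive probability. By Donsker's theorem, there is thus $\gamma>0$
such that, for large $n$, the last coordinate of the walk stays in
$[-\ve b/4,\ve b/4]$ up to time $4b^2$ with probability at least
$2\gamma$. On this event $Y_t$ belongs to the set $B$ of elements whose
lamps are supported in the corresponding slab. For large $n$,
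\begin{equation}
|B|\le b^2\,2^{(\ve b/2+1)b}\le e^{\ve b^2/2}.
\end{equation}
Therefore $\IP(Y_t\in B\text{ and }I_t\geq\ve b^2)\le e^{-\ve b^2/2}$,
and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $d\le2$, the projected walk on $\IZ^d$ is recurrent, and hence
$h(\nu)=0$ by Kaimanovich and Vershik (\cite[Section 6]{kv}). So
Theorem~\ref{liouville} applies.

Let $d\geq3$. Apply Corollary~\ref{product} to the above $K_n$ with
$m_n:=|K_n|^2$, discarding finitely many $n$ so that all actions are
transitive. Then
\begin{equation}
L_n\sim(3\log2)\,b^2\quad\text{and}\quad
\frac{L_n}{h_F}\sim\frac{6\log2}{\log3}\,b^2,
\end{equation}
where $6\log2/\log3=3.78\ldots$. Fix $c\in(0,\frac1{10}]$ so small that
$4cL_n\le c_0b^2$ for large $n$, and let $\gamma$ be given by
Lemma~\ref{lamp} for $\ve=c$. The times
\begin{equation}
t_1:=\Bigl\lfloor(1-3c)\frac{L_n}{h_F}\Bigr\rfloor\quad\text{and}\quad
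t_2:=\Bigl\lfloor(1-2c)\frac{L_n}{h_F}\Bigr\rfloor
\end{equation}
lie in $[b^2,4b^2]$ for large $n$. Since $b^2\le L_n$, Lemma~\ref{lamp} gives
\begin{align}
\IP\bigl(I_{t_1}+h_Ft_1\geq(1+\tfrac c2)L_n\bigr)&\geq\tfrac12,\\
\IP\bigl(I_{t_2}+h_Ft_2<(1-\tfrac c2)L_n\bigr)&\geq\gamma.
\end{align}
We have $\mu^t=\kappa^t\otimes\nu^t$, so Proposition~\ref{profile} yields
\begin{equation}
\|\mu^{t_1}x-u_{X_n}\|_{\tv}\le\tfrac12+o(1)\quad\text{and}\quad
\|\mu^{t_2}x-u_{X_n}\|_{\tv}\geq\gamma-o(1),
\end{equation}
uniformly in $x\in X_n$. Thus $T_x(2/3)\le t_1$ and $T_x(\gamma/2)>t_2$
for all large $n$ and all $x$. As $t_2/t_1\to(1-2c)/(1-3c)>1$, the theorem
holds with $\alpha=\gamma/2$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not decide Peres's conjecture that
vertex-transitive expanders of bounded degree exhibit cutoff. The group
$K_n$ acts on $X_n$ by symmetries of the $F$-action, but it does not
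commute with the lamplighter steps. Nor can one pass to the Cayley graph
of the image of $\Gamma_d$ in $\mathrm{Sym}(X_n)$. That group maps onto
$K_n$ modulo its center, hence onto $\IZ/b$, and these Cayley graphs are
not expanders. What the theorem shows is that local convergence to a
transitive graph, even together with strong convergence, is no substitute
for transitivity.
\end{remark}

\end{document}
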